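\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{NN}[thm]{}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\hX}{\hat X}
\newcommand{\ha}{\hat\alpha}
\newcommand{\CA}{$C^*$-algebra}

\title{Rokhlin towers and the generalized tracial rank\\ of minimal crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

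\begin{document}
\maketitle

\begin{abstract}
Let $\af$ be a minimal homeomorphism of an infinite compact metric space $X$. We give a short direct proof of Lin's theorem that the tensor product of $C(X)\rtimes_\af\Z$ with a UHF-algebra has generalized tracial rank at most one. The approximating subalgebras are written down from Rokhlin towers, and the only outside tools are strict comparison and Bott periodicity. As in Lin's paper, it follows that crossed products of minimal systems of mean dimension zero, and so of all finite dimensional ones, are classified by the Elliott invariant.
\end{abstract}

\section{Introduction}

Consider a minimal homeomorphism $\af$ of an infinite compact metric space $X$. The crossed product $A=C(X)\rtimes_\af\Z$ is unital, separable, simple and amenable, and the Universal Coefficient Theorem (UCT) holds for it. Whether such algebras are determined by $K$-theory and traces was a guiding question in the Elliott program. The first cases were Cantor systems (\cite{Pu}, \cite{GPS}) and irrational rotations (\cite{EE}). For finite dimensional $X$, Lin and Phillips (\cite{LP}) proved that $A$ has tracial rank zero when $K_0(A)$ has dense image in $\Aff(T(A))$. Toms and Winter (\cite{TW}) then obtained classification whenever projections separate traces. In 2015, Lin (\cite{Lin}) removed every condition on projections. His main results are the following (see Section 2 for the terminology).

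\begin{thm}\label{MA}
Suppose that $\af$ and $\bt$ are minimal homeomorphisms of infinite compact metric spaces $X$ and $Y$ of finite covering dimension. Then both crossed products lie in ${\cal N}_1^{\cal Z}$, and they are isomorphic exactly when
$${\rm Ell}(C(X)\rtimes_\af\Z)\cong{\rm Ell}(C(Y)\rtimes_\bt\Z).$$
\end{thm}

\begin{thm}\label{MB}
Theorem \ref{MA} remains true if, in place of finite covering dimension, one assumes that $(X,\af)$ and $(Y,\bt)$ have mean dimension zero.
\end{thm}

(The hypotheses on $Y$ are implicit in Theorem 1.1 of \cite{Lin}.) In \cite{Lin}, these follow at once from two earlier results, the ${\cal Z}$-stability theorem of \cite{EN} and the isomorphism theorem of \cite{GLN2}, when the hypothesis of the latter has been verified. That verification is the substance of \cite{Lin}, and it needs no assumption on dimension:

\begin{thm}\label{MC}
For every minimal homeomorphism $\af$ of an infinite compact metric space $X$ and every infinite dimensional UHF-algebra $U$,
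$$gTR((C(X)\rtimes_\af\Z)\otimes U)\le 1.$$
\end{thm}

We know of three earlier routes to Theorem \ref{MC}. Lin's proof combines the range, existence and uniqueness theorems of \cite{GLN1} with Robert's classification of homomorphisms (\cite{Rob}), finite nuclear dimension of $A\otimes U$ (\cite{ENST}) and Winter's embedding theorem (\cite{W}). A second route passes to an orbit-breaking subalgebra (\cite{SW}) and applies the classification of locally subhomogeneous algebras (\cite{EGLN1}), which again rests on \cite{Rob}, \cite{ENST} and \cite{W}. The third quotes the general theory (\cite{TWW}, \cite{EGLN2}, \cite{CETWW}). For the isomorphism statement one may also quote \cite{CGSTW}; see \cite{Ga} for this point of view. Such a deduction is brief, but only because the difficulty has moved into the quoted theorems.

Here we prove Theorem \ref{MC} directly. From outside we take only strict comparison in $A\otimes U$ and Bott periodicity. We use no $KK$-theory, UCT, nuclear dimension, semiprojectivity or classification of maps. Theorems \ref{MA} and \ref{MB} are then deduced from \cite{EN} and \cite{GLN2} just as in \cite{Lin}; we do not reprove those two results.

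The proof has three steps. First, $A\otimes U$ contains $C(X\times[0,1])$, and $X\times[0,1]$ has open Rokhlin towers of full measure whose levels are small in the $X$ direction. Each tower gives an approximate representation of $(X,\af)$ by matrices. An orbit segment is cut into towers in different ways at different $t\in[0,1]$, and the resulting direct sums are joined by explicit paths. These are the vertices and edges of an Elliott--Thomsen algebra $C$. Second, we embed $C$ so that the multiplicity of each vertex is nearly the measure of the base of its tower. For this we split the vector of measures into two orthogonal components. One is realized by sliding along the edges, and the other turns out to come from $K_0$. Third, a single partial isometry moves $C$ onto the towers, where its unit is approximately central.

Several ideas are borrowed. The plan of mapping $A$ approximately into a building block, embedding the block back and then moving it into position is Winter's (\cite{W}), and is followed in \cite{Lin} and \cite{EGLN1}; see also Section 6 of \cite{CETW}. The closest precedent for the first two steps is \cite{EGLN1}, which joins finite dimensional representations by paths and adjusts their multiplicities by linear algebra. First return towers come from \cite{Pu} and \cite{LP}, and representations from periodic pseudo-orbits come from \cite{Pi}. Realizing variable multiplicities by eigenvalue functions goes back to \cite{Th}. Lemma \ref{K0} rests on the rotation number computation of \cite{Ex}. Our treatment of the small remainder in the third step is a concrete form of the argument of Matui and Sato for property (SI) (\cite{MS}).

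Section 2 fixes notation and states the quoted results. The three steps occupy Sections 3, 4 and 5, and the theorems above are proved in Section 5.

\section{Preliminaries}

\begin{df}
Let $B$ be a unital \CA, with tracial state space $T(B)$. We extend $\tau\in T(B)$ to $M_n(B)$ by the non-normalized trace of $M_n$, and write $\rho_B:K_0(B)\to\Aff(T(B))$ for the pairing. For positive $a$ and $b$, write $\Her(a)$ for the hereditary subalgebra generated by $a$, write $a\lesssim b$ for Cuntz subequivalence, and put $d_\tau(a)=\lim_n\tau(a^{1/n})$. Recall that $d_\tau(x^*x)=d_\tau(xx^*)$, that $d_\tau$ is monotone for $\lesssim$, and that $d_\tau(a+b)\le d_\tau(a)+d_\tau(b)$, with equality if $ab=0$.

We write $x\approx_\ep y$ for $\|x-y\|\le\ep$. We shall use the inequality $\|a^{1/2}-b^{1/2}\|\le\|a-b\|^{1/2}$ for positive $a$ and $b$.
\end{df}

\begin{df}
The class ${\cal C}$ consists of the finite dimensional \CA s and the Elliott--Thomsen algebras
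$$\{(c,y)\in C([0,1],F')\oplus F:\ c(0)=\sigma^0(y),\ c(1)=\sigma^1(y)\},$$
where $\sigma^0,\sigma^1:F\to F'$ are unital homomorphisms of finite dimensional \CA s. It is closed under tensoring with matrix algebras.

A unital simple \CA\ $B$ has \emph{generalized tracial rank at most one}, written $gTR(B)\le1$, if the following holds. For every finite ${\cal F}\subset B$, every $\ep>0$ and every nonzero $a\in B_+$, some subalgebra $S\in{\cal C}$ of $B$, with unit $p\ne0$, satisfies
$$\|px-xp\|<\ep,\quad \dist(pxp,S)<\ep\quad(x\in{\cal F}),\qquad 1-p\lesssim a.$$

Let ${\cal Z}$ be the Jiang--Su algebra and $Q$ the universal UHF-algebra. The class ${\cal N}_1^{\cal Z}$ consists of the unital separable simple amenable ${\cal Z}$-stable \CA s $B$ which satisfy the UCT and have $gTR(B\otimes Q)\le1$. The invariant ${\rm Ell}(B)$ consists of $(K_0(B),K_0(B)_+,[1_B])$, $K_1(B)$, $T(B)$ and $\rho_B$.
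\end{df}

\begin{NN}\label{setup}
From now on $A=C(X)\rtimes_\af\Z$ and $U$ are as in Theorem \ref{MC}, and $B=A\otimes U$. The canonical unitary $u\in A$ satisfies $u^*fu=f\circ\af$ for $f\in C(X)$. Note that $\af$ has no periodic points. Since $B$ is simple and $T(B)$ is compact, $\inf_\tau\tau(b)>0$ for each nonzero $b\in B_+$. Inequalities involving $\tau$ are always meant for all $\tau\in T(B)$.

Mixed radix expansion embeds $C([0,1])$ unitally in the diagonal of $U$, so that the trace $\tr$ of $U$ restricts to Lebesgue measure. Put $\hX=X\times[0,1]$ and $\ha=\af\times{\rm id}$. Then
$$C(\hX)\subset B\quad\text{and}\quad u^*gu=g\circ\ha\quad(g\in C(\hX)).$$
Each $\tau\in T(B)$ equals $\tau|_A\otimes\tr$. It therefore restricts on $C(\hX)$ to the product $\nu_\tau$ of an $\af$-invariant probability measure and Lebesgue measure. For $g\in M_n(C(\hX))_+$ we have $d_\tau(g)=\int{\rm rank}(g)\,d\nu_\tau$.

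The numbers $\tr(q)$, for projections $q\in U$, are dense in $[0,1]$. Hence the uniform closure $\overline{\rho_B(K_0(B))}$ contains the \emph{real} linear span of the image of $K_0(A)$, and in particular the constants.
\end{NN}

The next two facts are the tools for Theorem \ref{MC}.

\begin{thm}[Strict comparison; Theorem 5.2 of \cite{Ro}, with \cite{Ha}]\label{comp}
If $a$ and $b$ are positive elements of matrix algebras over $B$ and $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(B)$, then $a\lesssim b$.
\end{thm}

In this situation there are rectangular matrices $s=b^{1/2}x$ with $s^*s$ as close to $a$ as we wish. If $a$ is a projection, it is equivalent to a projection in $\Her(b)$. It follows that every element of $K_0(B)$ with strictly positive image under $\rho_B$ is the class of a projection.

\begin{thm}[Bott periodicity; see \cite{HS}]\label{Bott}
For each piecewise smooth loop $\xi$ of unitaries in $M_n(A)$ based at $1$, there is $x\in K_0(A)$ such that
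$$\rho_A(x)(\tau)=\frac1{2\pi i}\int\tau(\xi'(t)\xi(t)^*)\,dt\qquad(\tau\in T(A)).$$
\end{thm}

The following two results are needed only in the last lines of the paper.

\begin{thm}[\cite{EN}]\label{ENthm}
If $(X,\af)$ has mean dimension zero, then $A\cong A\otimes{\cal Z}$.
\end{thm}

\begin{thm}[\cite{GLN2}]\label{GLNthm}
Two algebras in ${\cal N}_1^{\cal Z}$ are isomorphic if and only if their Elliott invariants are isomorphic.
\end{thm}

\section{Approximate representations}

Throughout this section and the next, fix a finite subset ${\cal G}\subset C(X)$, a number $\dt>0$ and an integer $H\ge2$.

\begin{NN}[Towers]\label{towers}
Choose a partition of unity $\phi_0,\dots,\phi_J$ on $X$ such that the sets $X_j=\{\phi_j>0\}$ are nonempty and
\begin{itemize}
\item[(a)] $g$ and $g\circ\af$ vary by at most $\dt$ on each $X_j$, for all $g\in{\cal G}$;
\item[(b)] $X_0\cap\af^i(X_0)=\emptyset$ for $0<i<H$;
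\item[(c)] $\phi_0=1$ on a nonempty open set $G$.
\end{itemize}
(Choose $\phi_0$ first, and multiply a fine partition of unity by $1-\phi_0$.) Pick points $x_j\in X_j$, and put $\Phi_j=\phi_0+\dots+\phi_j$ and $\Phi_{-1}=0$.

The \emph{label} of $(x,t)\in X\times[0,1)$ is the unique $j$ with $\Phi_{j-1}(x)\le t<\Phi_j(x)$. If the label is $j$, then $x\in X_j$. If $x\in G$, then the label is $0$. By minimality, finitely many translates of $G$ cover $X$. So in the sequence of labels along any $\ha$-orbit the letter $0$ occurs with uniformly bounded gaps, and by (b) these gaps are at least $H$.

Let $\Gamma$ be the finite set of words $\gamma=(\gamma_0,\dots,\gamma_{n_\gamma})$ that run from one $0$ to the next in such a sequence. We call them \emph{loops}. Thus $\gamma_0=\gamma_{n_\gamma}=0$ and $n_\gamma\ge H$. Let $\Omega_\gamma$ be the set of $(x,t)$ such that $(\af^ix,t)$ has label $\gamma_i$ for $0\le i\le n_\gamma$. The sets
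$$\ha^i(\Omega_\gamma),\qquad \gamma\in\Gamma,\quad 0\le i<n_\gamma,$$
partition $X\times[0,1)$. Moreover $\Omega_\gamma=\{(x,t):\lambda^-_\gamma(x)\le t<\lambda^+_\gamma(x)\}$, where
$$\lambda_\gamma^-=\max_{0\le i\le n_\gamma}\Phi_{\gamma_i-1}\circ\af^i\quad\text{and}\quad\lambda_\gamma^+=\min_{0\le i\le n_\gamma}\Phi_{\gamma_i}\circ\af^i.$$
The length $\lambda_\gamma=\max(\lambda_\gamma^+-\lambda_\gamma^-,0)$ of the fibre of $\Omega_\gamma$ is thus a nonzero continuous function on $X$, and
\begin{equation}\label{kac}
\sum_{\gamma\in\Gamma}n_\gamma\,\tau(\lambda_\gamma)=1.
\end{equation}
We regard $\lambda=(\lambda_\gamma)$ as a map $X\to\R^\Gamma$.

Let $F=\bigoplus_\gamma M_{n_\gamma}$, with matrix units $e^\gamma_{i,j}$ ($0\le i,j<n_\gamma$). Define a unital homomorphism $\pi_F:C(X)\to F$ and a unitary $V_F\in F$ by
$$\pi_F(f)=\sum_{\gamma,i}f(x_{\gamma_i})e^\gamma_{i,i},\qquad V_F=\sum_{\gamma,i}e^\gamma_{i+1,i},$$
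with $i+1$ read modulo $n_\gamma$.
\end{NN}

\begin{NN}[The building block]\label{block}
Suppose that $n\ge1$, that $x,\af^nx\in G$, and that $t\in[0,1)$. The labels of $(\af^ix,t)$, $0\le i\le n$, begin and end with $0$, so they split into consecutive loops. Let $m(x,n,t)\in\Z_+^\Gamma$ count these loops, and let $\sigma_{x,n,t}:F\to M_n$ be the unital homomorphism that lists the corresponding summands of $F$ down the diagonal, in order. The loop $\gamma$ is counted once for each $i\in[0,n)$ with $(\af^ix,t)\in\Omega_\gamma$. Therefore
\begin{equation}\label{birk}
\sum_{i=0}^{n-1}\lambda(\af^ix)=\int_0^1m(x,n,t)\,dt.
\end{equation}

An \emph{edge} is a quadruple $\omega=(x,n,t_0,t_1)$ with $x$ and $n$ as above and $t_0,t_1\in[0,1)$. Write $n_\omega=n$, $m_\omega^j=m(x,n,t_j)$ and $\sigma_\omega^j=\sigma_{x,n,t_j}$ for $j=0,1$. Let $R\subset\R^\Gamma$ be the linear span of the vectors $m_\omega^1-m_\omega^0$, over all edges.

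A finite list $E$ of edges, with repetitions allowed, is \emph{admissible} if the vectors $m^1_\omega-m^0_\omega$ ($\omega\in E$) span $R$ and all coordinates of $\sum_{\omega\in E}m^0_\omega$ are positive. Such lists exist, since every orbit meets $G$ in both directions. For admissible $E$, define
$$C_E=\Big\{c\in\bigoplus_{\omega\in E}C([0,1],M_{n_\omega}):\ \text{for some }y\in F,\ c_\omega(j)=\sigma_\omega^j(y)\ \ (\omega\in E,\ j=0,1)\Big\}.$$
Since every loop occurs, $c$ determines $y$. So $C_E\in{\cal C}$, and $\partial(c)=y$ defines a surjective homomorphism $\partial:C_E\to F$.
\end{NN}

\begin{lem}\label{rep}
For each admissible $E$, there are a unital positive linear map $\pi:C(X)\to C_E$ and a unitary $V\in C_E$ such that $\partial\circ\pi=\pi_F$, $\partial(V)=V_F$, and
\begin{itemize}
\item[\rm(1)] $V^*\pi(g)V\approx_{5\dt}\pi(g\circ\af)$ for all $g\in{\cal G}$;
\item[\rm(2)] $\pi(g)^*\pi(g)=\pi(g)\pi(g)^*\approx_{2\dt}1$ for all unitaries $g\in{\cal G}$.
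\end{itemize}
\end{lem}

\begin{proof}
We work on one edge $\omega=(x,n,t_0,t_1)$. Put
$$\pi(f)_\omega(s)=(1-s)\,\sigma^0_\omega(\pi_F(f))+s\,\sigma^1_\omega(\pi_F(f)),\qquad D(f)=\diag(f(\af^ix))_{0\le i<n}.$$
By (a), the diagonal matrix $\pi(f)_\omega(s)$ is within $\dt$ of $D(f)$ when $f=g$ or $f=g\circ\af$, with $g\in{\cal G}$. This gives (2).

Let $\Sigma\in M_n$ be the cyclic shift, and let $I=\{0\le i<n:\af^ix\in X_0\}$. The permutation matrices $\sigma^j_\omega(V_F)$ and $\Sigma$ differ only where a loop ends. Thus $\sigma_\omega^j(V_F)=w_j\Sigma$, where $w_j$ permutes the positions with label $0$, and these all lie in $I$. Join $w_0$ to $w_1$ by a path of unitaries $w_s$ that fix the basis vectors indexed outside $I$, and put $V_\omega(s)=w_s\Sigma$.

Let $g\in{\cal G}$. On the coordinates in $I$, the matrix $D(g)$ is within $\dt$ of a scalar, so $w_s^*D(g)w_s\approx_{2\dt}D(g)$. Also $\Sigma^*D(g)\Sigma\approx_\dt D(g\circ\af)$, because only the last entries differ and $x,\af^nx\in X_0$. Now (1) follows.
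\end{proof}

The next lemma is the only place where $K$-theory enters.

\begin{lem}\label{K0}
If $z\in\R^\Gamma$ is orthogonal to $R$ and $f=\sum_\gamma z_\gamma\lambda_\gamma$, then the function $\tau\mapsto\tau(f)$ belongs to $\overline{\rho_B(K_0(B))}$.
\end{lem}

\begin{proof}
Since $R$ is spanned by integer vectors, so is $R^\perp$. By \ref{setup}, it is enough to take $z\in\Z^\Gamma\cap R^\perp$ and show that the function comes from $K_0(A)$.

Write $S_nf=\sum_{i=0}^{n-1}f\circ\af^i$. If $x,\af^nx\in G$, then $\langle z,m(x,n,t)\rangle$ is an integer independent of $t$. By \eqref{birk}, $S_nf(x)\in\Z$. Consequently
$$w(\af^nx)=\exp(2\pi i\,S_nf(x))\qquad(x\in G,\ n\ge0)$$
is well defined. Indeed, if $\af^nx=\af^{n'}x'$ with $x,x'\in G$ and $n\ge n'$, then $S_nf(x)-S_{n'}f(x')=S_{n-n'}f(x)\in\Z$. The open sets $\af^n(G)$, $n\ge0$, cover $X$. So $w:X\to\T$ is continuous, and $w\circ\af=e^{2\pi if}w$. In other words, $u^*wuw^*=e^{2\pi if}$.

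Let $\tilde u=\diag(u,1)$, and let $w_t$ be a smooth unitary path in $M_2(A)$ from $\diag(w,1)$ to $\diag(1,w)$. Follow the path $\diag(e^{2\pi itf},1)$ by the path $\tilde u^*w_t\tilde uw_t^*$, each for $0\le t\le1$. The result is a loop based at $1$. In Theorem \ref{Bott}, the first path contributes $\tau(f)$. The second contributes nothing, since its integrand is $\tau(w_t'w_t^*)+\tau((w_t^*)'w_t)=0$.
\end{proof}

\section{An existence theorem}

\begin{df}\label{vertex}
Let $P\in M_N(B)$ be a projection and $\Pi:C_E\to PM_N(B)P$ a unital homomorphism. A positive contraction $k\in PM_N(B)P$ \emph{lives on the vertices} if it commutes with $\Pi(C_E)$ and $k\,\Pi(\ker\partial)=0$.

In this case, for $d\in\Her(k)$, the products $\Pi(c)d$ and $d\,\Pi(c)$ lie in $\Her(k)$ and depend only on $y=\partial(c)$. We write them as $yd$ and $dy$. This is a unital homomorphism from $F$ to the multiplier algebra of $\Her(k)$, and its range commutes with $k$. Note that $d_\tau(ke^\gamma_{i,i})=d_\tau(ke^\gamma_{0,0})$ for all $i$.
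\end{df}

\begin{thm}\label{exist}
Let $0<r<1$ and $\eta>0$. There are an admissible list $E$, an integer $N$, a projection $P\in M_N(B)$, a unital embedding of $C_E$ in $PM_N(B)P$, and a positive contraction $k\in PM_N(B)P$ that lives on the vertices, such that
\begin{itemize}
\item[\rm(1)] $d_\tau(ke^\gamma_{0,0})<r\,\tau(\lambda_\gamma)$ for all $\gamma\in\Gamma$;
\item[\rm(2)] $d_\tau(P-k)<\eta$;
\item[\rm(3)] $\tau(P)>r-\eta$.
\end{itemize}
\end{thm}

\begin{proof}
We first build a homomorphism in which the vertices have too much multiplicity, and then cut away the excess.

Split $r\lambda=\lambda'+\lambda''$ orthogonally, with $\lambda'(x)\in R$ and $\lambda''(x)\in R^\perp$. Each coordinate $\lambda''_\gamma$ has the form $\langle z,\lambda\rangle$ with $z\in R^\perp$, so Lemma \ref{K0} applies to it. Fix an admissible list $E_0$ and write $\lambda'=\sum_{\omega\in E_0}s_\omega(m_\omega^1-m^0_\omega)$, with $s_\omega\in C(X,\R)$. Let $E$ consist of $M$ copies of $E_0$, and put $t_\omega=\frac12+s_\omega/M$ for $\omega\in E$. Then
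\begin{equation}\label{mult}
\sum_{\omega\in E}\big((1-t_\omega)m^0_\omega+t_\omega m_\omega^1\big)=r\lambda+\kappa,
\quad\text{where}\quad
\kappa=\frac M2\sum_{\omega\in E_0}(m_\omega^0+m_\omega^1)-\lambda''.
\end{equation}
Take $M$ so large that $\frac14\le t_\omega\le\frac34$ and $\kappa_\gamma>0$ on $X$, for all $\omega$ and $\gamma$. Put $N=\sum_{\omega\in E}n_\omega$, and note that $\sum_\gamma n_\gamma\le N$. We have $\sum_\gamma n_\gamma m^j_{\omega,\gamma}=n_\omega$, so \eqref{kac} and \eqref{mult} give
\begin{equation}\label{total}
N=r+\sum_\gamma n_\gamma\,\tau(\kappa_\gamma).
\end{equation}
Choose $0<\zeta<\frac14$ with $4N\zeta<\eta$ and $(2N+1)\zeta<r\,\tau(\lambda_\gamma)$ for all $\gamma$ and $\tau$.

For $\omega\in E$, define continuous functions $h_\omega,k_\omega:\hX\to[0,1]$ as follows. Let $h_\omega(x,t)$ be $1$ for $t\le t_\omega(x)-\zeta$, be $0$ for $t\ge t_\omega(x)+\zeta$, and be linear in $t$ in between. Let $k_\omega(x,t)$ be $0$ for $|t-t_\omega(x)|\le\zeta$, be $1$ for $|t-t_\omega(x)|\ge2\zeta$, and be linear in $t$ in between. In $M_N(C(\hX))\subset M_N(B)$, put
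$$\Pi(c)=\bigoplus_{\omega\in E}c_\omega\circ h_\omega\quad(c\in C_E),\qquad k_0=\bigoplus_{\omega\in E}k_\omega1_{n_\omega}.$$
Then $\Pi$ is a unital homomorphism. Since $h_\omega\in\{0,1\}$ wherever $k_\omega\ne0$, the element $k_0$ lives on the vertices. Clearly $d_\tau(1-k_0)\le4N\zeta$.

The summand $\omega$ of $k_0e^\gamma_{0,0}$ has rank $m^1_{\omega,\gamma}$ for $t<t_\omega(x)-\zeta$, rank $m^0_{\omega,\gamma}$ for $t>t_\omega(x)+\zeta$, and rank zero otherwise. Integrating and using \eqref{mult}, we obtain
\begin{equation}\label{rank}
\tau(r\lambda_\gamma+\kappa_\gamma)-2N\zeta\le d_\tau(k_0e^\gamma_{0,0})\le\tau(r\lambda_\gamma+\kappa_\gamma).
\end{equation}

By Lemma \ref{K0}, the strictly positive function $\tau\mapsto\tau(\kappa_\gamma)+\zeta/2$ lies in $\overline{\rho_B(K_0(B))}$. So there is a projection $q_\gamma$, in a matrix algebra over $B$, with
\begin{equation}\label{proj}
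\tau(\kappa_\gamma)<\tau(q_\gamma)<\tau(\kappa_\gamma)+\zeta.
\end{equation}
By \eqref{rank} and the choice of $\zeta$, we have $\tau(q_\gamma)<d_\tau(k_0e^\gamma_{0,0})$. By Theorem \ref{comp} we may therefore take $q_\gamma\in\Her(k_0e^\gamma_{0,0})=e^\gamma_{0,0}\Her(k_0)e^\gamma_{0,0}$. The projection
$$q=\sum_{\gamma,i}e^\gamma_{i,0}\,q_\gamma\,e^\gamma_{0,i}\in\Her(k_0)$$
commutes with $F$, and hence with $\Pi(C_E)$. Put $P=1-q$ and $k=Pk_0P$. Then $c\mapsto P\,\Pi(c)$ is a unital homomorphism into $PM_N(B)P$, and $k$ lives on the vertices.

This homomorphism is injective. Indeed, if $P\,\Pi(c)=0$, then $\Pi(c)=q\,\Pi(c)\in\Her(k_0)$, so that $k_0^{1/n}\Pi(c)\to\Pi(c)$. Thus $c_\omega\circ h_\omega$ vanishes on the zero set of $k_\omega$. But $h_\omega$ maps that set onto $[0,1]$, so $c=0$.

The elements $ke^\gamma_{0,0}$ and $q_\gamma$ are orthogonal and lie in $\Her(k_0e^\gamma_{0,0})$. Hence $d_\tau(ke^\gamma_{0,0})+\tau(q_\gamma)\le d_\tau(k_0e^\gamma_{0,0})$, and (1) follows from \eqref{rank} and \eqref{proj}. Since $P-k=P(1-k_0)P$, we have (2). Finally, by \eqref{total} and \eqref{proj},
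$$\tau(P)=N-\sum_\gamma n_\gamma\tau(q_\gamma)>r-N\zeta>r-\eta.\qedhere$$
\end{proof}

\section{The main results}

The following lemma places given elements on the levels of given towers.

\begin{lem}\label{place}
Let ${\cal F}\subset C(X)$ be finite and let $\ep>0$. Let $O_j\subset\hX$ be finitely many open sets, and $n_j\ge2$ integers, such that the levels $\ha^i(O_j)$, $0\le i<n_j$, are mutually disjoint. Let $x_{j,i}\in X$ satisfy $|f(x)-f(x_{j,i})|\le\ep$ for $f\in{\cal F}$ and $(x,t)\in\ha^i(O_j)$. Suppose that $c_{j,i}\in M_N(B)$, $0\le i<n_j$, satisfy
$$c_{j,n_j-1}=0,\qquad\sum_{j,i}c_{j,i}^*c_{j,i}\le1,\qquad d_\tau\Big(\sum_ic_{j,i}c_{j,i}^*\Big)<\nu_\tau(O_j).$$
Then there is a row $v\in M_{1,N}(B)$ such that
$$v^*fv\approx_{2\ep}\sum_{j,i}f(x_{j,i})\,c_{j,i}^*c_{j,i}\quad(f\in{\cal F}),\qquad v^*uv\approx_\ep\sum_j\sum_{i<n_j-1}c_{j,i+1}^*c_{j,i}.$$
\end{lem}

\begin{proof}
Choose $g_j\in C(\hX)_+$ with $\{g_j>0\}=O_j$, and put $c_j=(c_{j,0},\dots,c_{j,n_j-2})$. Then $d_\tau(c_j^*c_j)=d_\tau(c_jc_j^*)<d_\tau(g_j)$. By Theorem \ref{comp}, there are rows $s_{j,i}\in M_{1,N}(B)$, with entries in $\overline{g_jB}$, such that each $s_{j,i}^*s_{j,i'}$ is as close to $c_{j,i}^*c_{j,i'}$ as we wish. Here we take $s_{j,n_j-1}=0$. Put
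$$v=\sum_{j,i}u^is_{j,i}.$$
The entries of $u^is_{j,i}$ lie in $\overline{C_0(\ha^i(O_j))B}$, and the levels are disjoint. Therefore
$$v^*v=\sum_{j,i}s_{j,i}^*s_{j,i},\qquad v^*uv=\sum_j\sum_{i<n_j-1}s_{j,i+1}^*s_{j,i}.$$
For the same reason, $fv$ is within $\ep\|v\|$ of $\sum_{j,i}f(x_{j,i})u^is_{j,i}$. So $v^*fv$ is within $\ep\|v\|^2$ of $\sum_{j,i}f(x_{j,i})s_{j,i}^*s_{j,i}$. The lemma follows once the approximations are close enough.
\end{proof}

\begin{thm}\label{main}
Let ${\cal F}$ be a finite set of unitaries in $C(X)$ with $1\in{\cal F}$, and let $0<\ep<\frac14$. Then $B$ has a subalgebra $S\in{\cal C}$, with unit $p$, such that $\tau(1-p)<2\ep$ and
$$\|pa-ap\|\le6\sqrt\ep,\qquad\dist(pap,S)\le16\ep\qquad(a\in{\cal F}\cup\{u\}).$$
\end{thm}

\begin{proof}
\emph{Choices.} Fix an integer $L\ge\ep^{-2}$, and put $r=1-\ep$ and
$${\cal G}=\{f\circ\af^i:f\in{\cal F},\ 0\le i\le L\}.$$
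Cover $X$ by finitely many nonempty open sets $W_j$ such that each $g\in{\cal G}$ varies by at most $\ep$ on $W_j$ and the sets $W_j,\af(W_j),\dots,\af^L(W_j)$ are mutually disjoint. Pick points $y_j\in W_j$, a subordinate partition of unity $(\psi_j)$, and mutually disjoint nonempty open intervals $I_j\subset(r,1)$. The sets $O_j=W_j\times I_j$ are the bases of disjoint towers of height $L+1$, which we call \emph{short}. Choose $0<\eta<\ep$ such that
\begin{equation}\label{eta}
2L\eta<\nu_\tau(O_j)\quad\text{for all $j$ and $\tau$}.
\end{equation}

Now carry out Section 3 with this ${\cal G}$, with $\dt=\ep/(5L)$ and with $H\ge2L/\eta$. Apply Theorem \ref{exist} to $r$ and $\eta$, and regard $C_E$ as a unital subalgebra of $PM_N(B)P$. Let $\pi$ and $V$ be given by Lemma \ref{rep}. Iterating part (1) of that lemma gives
\begin{equation}\label{cov}
V^i\pi(f\circ\af^i)V^{-i}\approx_\ep\pi(f)\qquad(f\in{\cal F},\ 0\le i\le L).
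\end{equation}
The open sets
$$O_\gamma=\{(x,t):r\lambda^-_\gamma(x)<t<r\lambda_\gamma^+(x)\}\qquad(\gamma\in\Gamma)$$
are the bases of disjoint towers of heights $n_\gamma$, which we call \emph{tall}. They lie in $X\times(0,r)$, so they miss the short towers. Moreover $\nu_\tau(O_\gamma)=r\,\tau(\lambda_\gamma)$.

\emph{Splitting $P$.} Put
$$\theta_{\gamma,i}=\min\Big\{1,\ \frac iL,\ \frac{n_\gamma-1-i}L\Big\},\qquad\Theta=\sum_{\gamma,i}\theta_{\gamma,i}\,e^\gamma_{i,i}\in F,\qquad h=k\Theta,\qquad b=(P-h)^{1/2}.$$
The elements $h$ and $b$ commute with $\pi(C(X))$. Since $V_F\Theta V_F^*\approx_{1/L}\Theta$, we also have $VhV^*\approx_{1/L}h$. Taking square roots gives
\begin{equation}\label{comm}
\Theta^{1/2}V_F\approx_\ep V_F\Theta^{1/2},\qquad bV\approx_\ep Vb.
\end{equation}
For each $\gamma$, at most $2L$ of the numbers $\theta_{\gamma,i}$ differ from $1$. As $b^2=(P-k)+k(1-\Theta)$, Theorem \ref{exist} and \eqref{kac} give
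\begin{equation}\label{small}
d_\tau(b)<\eta+2L\sum_\gamma\tau(\lambda_\gamma)\le\eta+\frac{2L}H\le2\eta.
\end{equation}
We shall place $h$ on the tall towers and $b^2$ on the short ones.

\emph{The tall towers.} To level $i$ of the tower over $O_\gamma$, attach the point $x_{\gamma_i}$ and the element
$$c_{\gamma,i}=\theta_{\gamma,i}^{1/2}\,k^{1/2}e^\gamma_{0,i}.$$
The top element is zero. The sum $\sum_ic_{\gamma,i}c_{\gamma,i}^*$ is a multiple of $ke^\gamma_{0,0}$, so its value under $d_\tau$ is less than $\nu_\tau(O_\gamma)$, by Theorem \ref{exist}(1). For $f\in{\cal F}$, using \eqref{comm} in the second line,
\begin{align}
\sum_{\gamma,i}f(x_{\gamma_i})\,c_{\gamma,i}^*c_{\gamma,i}&=k\Theta\,\pi_F(f)=h\,\pi(f),\label{t1}\\
\sum_\gamma\sum_{i<n_\gamma-1}c_{\gamma,i+1}^*c_{\gamma,i}&=k\,\Theta^{1/2}V_F\Theta^{1/2}\approx_\ep hV.\label{t2}
\end{align}

\emph{The short towers.} To level $i$ of the tower over $O_j$, attach the point $\af^iy_j$ and the element
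$$c_{j,i}=L^{-1/2}\,\pi(\psi_j)^{1/2}\,V^{-i}\,b\quad(0\le i<L),\qquad c_{j,L}=0.$$
By \eqref{small} and \eqref{eta}, $d_\tau(\sum_ic_{j,i}c_{j,i}^*)\le L\,d_\tau(b)<\nu_\tau(O_j)$. For $f\in{\cal F}$ we have $\sum_jf(\af^iy_j)\psi_j\approx_\ep f\circ\af^i$. So \eqref{cov} and \eqref{comm} give
\begin{align}
\sum_{j,i}f(\af^iy_j)\,c_{j,i}^*c_{j,i}&\approx_\ep\frac1L\sum_{i=0}^{L-1}bV^i\pi(f\circ\af^i)V^{-i}b\approx_\ep(P-h)\pi(f),\label{s1}\\
\sum_j\sum_{i<L}c_{j,i+1}^*c_{j,i}&=\frac{L-1}L\,bVb\approx_{2\ep}(P-h)V.\label{s2}
\end{align}

\emph{The partial isometry.} Summing over all towers, we have exactly $\sum c^*c=h+b^2=P$. So Lemma \ref{place} applies to the tall and short towers together. Add \eqref{t1} to \eqref{s1} and \eqref{t2} to \eqref{s2}, and replace $v$ by $vP$. We obtain $v\in M_{1,N}(B)P$ with
$$v^*fv\approx_{4\ep}\pi(f)\quad(f\in{\cal F}),\qquad v^*uv\approx_{4\ep}V.$$
In particular $v^*v\approx_{4\ep}P$. Put $v_1=v(v^*v)^{-1/2}$, taking the inverse in $PM_N(B)P$. Then $v_1^*v_1=P$ and $v_1\approx_{4\ep}v$. Since $\|v\|\le2$,
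\begin{equation}\label{final}
v_1^*fv_1\approx_{16\ep}\pi(f)\quad(f\in{\cal F}),\qquad v_1^*uv_1\approx_{16\ep}V.
\end{equation}

Let $p=v_1v_1^*\in B$ and $S=v_1C_Ev_1^*\cong C_E$. Then $\tau(p)=\tau(P)>r-\eta>1-2\ep$. Let $a\in{\cal F}\cup\{u\}$ and put $a_1=v_1^*av_1$. By \eqref{final}, $pap=v_1a_1v_1^*$ is within $16\ep$ of $S$. Since $a$ is unitary, \eqref{final} and Lemma \ref{rep}(2) give
$$\|(1-p)ap\|^2=\|P-a_1^*a_1\|\le34\ep,\qquad\|pa(1-p)\|^2=\|P-a_1a_1^*\|\le34\ep.$$
Hence $\|pa-ap\|\le6\sqrt\ep$.
\end{proof}

\noindent{\bf The proof of Theorem \ref{MC}.}
Apply Theorem \ref{main} with $\ep\to0$ and with increasing sets of unitaries whose union generates $C(X)$. This gives subalgebras $S_n\in{\cal C}$ of $A\otimes U$, with units $p_n$, such that $\sup_\tau\tau(1-p_n)\to0$. The elements $x\in A$ for which
\begin{equation}\label{lim}
\|p_nx-xp_n\|\to0\quad\text{and}\quad\dist(p_nxp_n,S_n)\to0
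\end{equation}
form a $C^*$-subalgebra containing $C(X)$ and $u$. So \eqref{lim} holds for all $x\in A$.

Now let a finite subset of $A\otimes U$ be given. After a small perturbation it lies in $A\otimes M_d$, where $U=M_d\otimes U'$ and $U'$ is again an infinite dimensional UHF-algebra. Apply the previous paragraph to $U'$, and replace $S_n$ and $p_n$ by $S_n\otimes M_d\in{\cal C}$ and $p_n\otimes1$. Then \eqref{lim} holds on $A\otimes M_d$. Finally, if $a\in B_+$ is nonzero, then $\inf_\tau d_\tau(a)>0$, so Theorem \ref{comp} gives $1-p_n\lesssim a$ for large $n$. \qed

\begin{cor}
For every minimal homeomorphism $\af$ of an infinite compact metric space $X$, the algebra $(C(X)\rtimes_\af\Z)\otimes{\cal Z}$ lies in ${\cal N}_1^{\cal Z}$.
\end{cor}

\begin{proof}
Since ${\cal Z}\otimes Q\cong Q$ and ${\cal Z}\otimes{\cal Z}\cong{\cal Z}$ (\cite{JS}), this follows from Theorem \ref{MC}.
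\end{proof}

\noindent{\bf The proofs of Theorems \ref{MB} and \ref{MA}.}
If both systems have mean dimension zero, their crossed products are ${\cal Z}$-stable by Theorem \ref{ENthm}. By Theorem \ref{MC} they lie in ${\cal N}_1^{\cal Z}$, and Theorem \ref{GLNthm} gives the isomorphism criterion. This proves Theorem \ref{MB}. A homeomorphism of a finite dimensional compact metric space has mean dimension zero (\cite{LW}), so Theorem \ref{MA} is a special case. \qed

\end{document}
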